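\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[subsubsection]{Assumption}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Prism}{{\boldsymbol{\Delta}}}
\newcommand{\Bdr}{\mathrm{B_{dR}^+}}
\newcommand{\BB}{\mathbb{B}^+_{\mathrm{dR}}}
\newcommand{\pe}{{\mathrm{pro\acute{e}t}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
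\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Ce}{\check{C}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\rra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Prismatic cohomology for arbitrary singularities]{Prismatic cohomology over the de Rham period ring: arbitrary singularities and the optimal torsion bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Guo's theorem on prismatic cohomology over $\Bdr$ to arbitrary singularities, and prove that the comparison maps with infinitesimal and pro-\'etale cohomology are isomorphisms up to bounded $\xi$-torsion. This answers two questions of Guo. For a closed subspace of a smooth affinoid of dimension $e$ the bound is $\xi^e$, which is optimal.
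\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and main theorems}
Let $K$ be a complete algebraically closed extension of $\QQ_p$, and let $\xi$ be a uniformizer of its period ring $\Bdr$. Following Bhatt--Scholze \cite{BS22}, Guo \cite{Guo21b} attaches to an affinoid $X=\Spa(R)$ over $K$ a site of $\Bdr$-prisms. These are $\xi$-complete, $\xi$-torsionfree $\Bdr$-algebras $B'$, subject to a finiteness condition and equipped with a map $R\to B'/\xi$. The cohomology of the structure sheaf lies between infinitesimal and pro-\'etale cohomology:
\[
R\Gamma_{\inf}(X/\Bdr)\overset{a}{\rra}R\Gamma_\Prism(X/\Bdr)\overset{b}{\rra}R\Gamma_\pe(X,\BB).
\]
Guo's main result \cite[Theorem 1.1.2]{Guo21b} concerns local complete intersections (l.c.i.). For those, it factors $a$ through $L\eta_\xi R\Gamma_\Prism(X/\Bdr)$, constructs a Hodge--Tate filtration, and computes Galois invariants. When $X$ is smooth, it shows that $b$ and the map to $L\eta_\xi$ are isomorphisms. For singular $X$ it says nothing about the cones of $a$ and $b$. Guo asks whether the discrepancy is bounded torsion, and in particular whether $a$ and $b$ become isomorphisms after inverting $\xi$ \cite[Remark 1.1.5, Question 1.1.6]{Guo21b}.

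We show that they do, for all singularities, and we determine the exponent. A complex is said to be \emph{killed by $\xi^n$} if all its cohomology groups are.

\begin{theorem}\label{main}
Let $X$ be any affinoid rigid space over $K$. Let $e\geq1$ be an integer such that $X$ admits a closed immersion into a smooth affinoid of dimension at most $e$.
\begin{enumerate}
\item[(i)] (Pro-\'etale comparison) For every $j$, the map
\[
b:\rH^j_\Prism(X/\Bdr)\rra\rH^j_\pe(X,\BB)
\]
is an isomorphism on $\xi$-torsionfree quotients. Its kernel is killed by $\xi^e$ and its cokernel by $\xi^{\min(j,\dim X)}$. It is an isomorphism for all $j$ if and only if $X$ is smooth.
\item[(ii)] (Infinitesimal comparison) The cone of $a$ is killed by $\xi^e$. Moreover $a$ factors naturally through $L\eta_\xi R\Gamma_\Prism(X/\Bdr)$, and this factorization is the inclusion of a direct summand:
\[
L\eta_\xi R\Gamma_\Prism(X/\Bdr)\cong R\Gamma_{\inf}(X/\Bdr)\oplus Q,
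\]
with $Q$ killed by $\xi^{e-1}$.
\item[(iii)] (Hodge--Tate filtration) The complex $R\Gamma_\Prism(X/\Bdr)\otimes^L_{\Bdr}K$ carries a natural multiplicative, increasing and exhaustive filtration indexed by $n\geq 0$. Its $n$-th graded piece is $\gr^nR\Gamma_{\inf}(X/K)(-n)$, where $\gr^n$ refers to the infinitesimal filtration.
\item[(iv)] (Galois invariant) Suppose that $K$ is the completed algebraic closure of a complete discretely valued $p$-adic field $k$ with perfect residue field, and that $X=X_{0,K}$ for a $k$-affinoid $X_0$. Then prismatic cohomology has a natural condensed structure, for which
\[
R\Gamma(G_k,\ul{R\Gamma}_\Prism(X/\Bdr))\cong R\Gamma(G_k,\Bdr)\otimes_kR\Gamma_{\inf}(X_0/k).
\]
\end{enumerate}
\end{theorem}

For smooth $X$ the cone of $a$ is killed by $\xi^{\dim X}$. For singular $X$ there is no bound in terms of the dimension, and the exponents $e$ and $e-1$ above are attained already on a fat point.

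\begin{theorem}\label{main sharp}
For every $e\geq1$ there is a zero-dimensional complete intersection $X$ in the $e$-dimensional polydisc such that $\rH^e_{\inf}(X/\Bdr)$ and $\rH^e_\pe(X,\BB)$ vanish, while $\rH^e_\Prism(X/\Bdr)$ is not killed by $\xi^{e-1}$. If $e\geq2$, the complex $Q$ of this $X$ is not killed by $\xi^{e-2}$.
\end{theorem}

Gluing gives the following global statement.

\begin{corollary}\label{main global}
Let $X$ be a quasi-compact quasi-separated rigid space over $K$ of dimension $n$, whose embedding dimension at each classical point is at most $e$, where $e\geq 1$. Then the cones of $a$ and $b$ are killed by $\xi^{e(n+1)}$ and $\xi^{(e+n)(n+1)}$ respectively. If $X$ is proper, each $\rH^j_\Prism(X/\Bdr)$ is the direct sum of a finite free module and a module killed by $\xi^{e(n+1)}$.
\end{corollary}

\begin{remark}[Earlier results]
The composite $ba$ was known to be an isomorphism after inverting $\xi$, by \cite[Theorem 13.1]{BMS18} in the smooth case and \cite[Theorem 1.2.7]{Guo21a} in general. This does not control the middle term, whose reduction mod $\xi$ is not coherent at a singular point. The bounds in (i) and (ii) are, as far as we know, new even for hypersurfaces. For l.c.i.\ spaces the graded pieces in (iii) are the shifted wedge powers of the cotangent complex \cite[Theorem 1.2.1]{Guo21a}, as in Guo's theorem. Parts (iii) and (iv) are much easier than (i) and (ii), and our proof of (iv) is close to Guo's.
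\end{remark}

\begin{remark}[What is not proved]
We do not know the optimal exponents in Corollary \ref{main global}. Also, prismatic cohomology always means the cohomology of the prismatic site. For spaces that are not l.c.i., we prove nothing about the left Kan extended theory of \cite[Section 1.3]{Guo21b}.
\end{remark}

\subsection{A Poincar\'e lemma of Brian\c{c}on--Skoda type}
Theorem \ref{main} rests on a statement about primitives of differential forms. Over a field it reads as follows, with the convention that $I^n$ is the unit ideal for $n\leq0$.

\begin{theorem}\label{main poincare}
Let $S$ be a smooth algebra over a field of characteristic zero, or a smooth affinoid algebra over a $p$-adic field, of dimension at most $e$, where $e\geq1$. Let $I\subset S$ be any ideal, and let $\wh\Omega^\bullet$ be the $I$-adic completion of the de Rham complex of $S$. If $m\geq1$, every closed form in $I^m\wh\Omega^j$ has a primitive in $I^{m-e+1}\wh\Omega^{j-1}$.
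\end{theorem}

For $j=1$ this is a form of the Brian\c{c}on--Skoda theorem \cite{SB74}. In general it implies that the transition maps $\Fil^{n+e}\to\Fil^n$ of the infinitesimal filtration vanish on cohomology for all $n\geq1$. In Corollary \ref{filtration} we deduce a positive answer to Guo's second question and to its variant for complex varieties \cite[Question 1.1.7, Remark 1.1.8]{Guo21b}. The closest earlier result we know is Bhatt's \cite[Corollary 5.4]{Bha12}, that $\Fil^n\to\Fil^0$ is zero on cohomology for large $n$. For curves, He and Wang \cite{HW26} relate the degeneration of the derived Hodge-to-de Rham spectral sequence to quasihomogeneity of the singularities.

\subsection{Resolution and weights}
We first identify prismatic cohomology with the $\xi$-completion of
\[
\colim_n\ \xi^{-n}\Fil^nR\Gamma_{\inf}(X/\Bdr).
\]
This is a variant of Guo's formula via Simpson's functor \cite[Theorem 1.2.1]{Guo21b} which uses the canonical filtration and needs no lift of $X$. The same kind of colimit is used for smooth spaces by Wu \cite{Wu26}.

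Next we principalize the ideal of $X$ in the ambient space, and lift the whole resolution to $\Bdr$ by Popescu's theorem. On the resolution, primitives exist with no loss because twisted logarithmic de Rham complexes are acyclic. To bring a primitive back down, we multiply it by powers of a closed element $w$ of a \v{C}ech--Koszul--de Rham algebra and apply a trace. Each \v{C}ech degree costs one power of $\xi$, and the resolution is covered by $e$ affine opens. This is the source of the exponent $e-1$.

The element $w$ is modelled on the weights in the division formulas of Berndtsson \cite{Ber83} and Andersson \cite{And06}. Working with a Koszul complex on a blowup and then splitting the pullback map is the strategy of the algebraic proofs of the Brian\c{c}on--Skoda theorem by Lipman--Teissier \cite{LT81} and Ma--McDonald--R.G.--Schwede \cite{MMRS25}. Here both steps have to commute with the de Rham differential.

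\medskip
\paragraph{\textbf{Leitfaden}}
Section \ref{sec model} gives the de Rham model and proves Theorem \ref{main} (iii). Section \ref{sec res} constructs the resolution and the trace. Section \ref{sec inf} proves Theorem \ref{main} (ii) and Theorem \ref{main poincare}. Section \ref{sec proet} proves Theorem \ref{main} (i) and Corollary \ref{main global}, and Section \ref{sec galois} proves Theorem \ref{main} (iv). The examples of Theorem \ref{main sharp} are in Section \ref{sec sharp}.

\medskip
\paragraph{\textbf{Conventions and notations}}
Differentials of affinoid algebras are continuous. For a $K$-module $M$ we put $M(i)=M\otimes_K\xi^i\Bdr/\xi^{i+1}\Bdr$. For a complex $C$ of $\xi$-torsionfree modules, $(\eta_\xi C)^q=\{x\in\xi^qC^q: dx\in\xi^{q+1}C^{q+1}\}$. This complex represents $L\eta_\xi C$ \cite[Section 6]{BMS18}. Numbered references to \cite{Guo21a,Guo21b} follow the arXiv versions.

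\section{De Rham model and Hodge--Tate filtration}\label{sec model}
This section computes the prismatic cohomology of an arbitrary affinoid from a closed immersion into a smooth one.

\subsection{Algebraic preliminary}
In order to prove Theorems \ref{main} and \ref{main poincare} together, we allow two base rings.

\begin{assumption}\label{setup}
Let $B$, $P$ and $\Omega^\bullet_P$ be given in one of the following ways.
\begin{enumerate}
\item[(A)] $B=\Bdr$, and $P=\varprojlim P_m$ for smooth affinoid $B/\xi^m$-algebras $P_m$ with $P_{m+1}/\xi^m=P_m$. The complex $\Omega_P^\bullet$ is the limit of the de Rham complexes of $P_m$ over $B/\xi^m$.
\item[(B)] $B=\kappa[[\xi]]$, $P=S[[\xi]]$ and $\Omega_P^\bullet=\Omega_{S/\kappa}^\bullet[[\xi]]$, where $S$ is as in Theorem \ref{main poincare} and $\kappa$ is its ground field.
\end{enumerate}
Let $J\subset P$ be an ideal containing $\xi$. Put $\ol P=P/\xi$, $\ol I=J/\xi P$ and $R=P/J$. We call $P$ a \emph{presentation} of $R$.
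\end{assumption}

The ring $P$ is $\xi$-complete and $\xi$-torsionfree with regular noetherian reduction, so it is regular noetherian.

\begin{lemma}\label{popescu}
Every homomorphism from a finitely generated $\QQ$-algebra to $\ol P$ lifts to $P$.
\end{lemma}
\begin{proof}
By Popescu's theorem \cite[Tag 07GC]{Sta}, the regular $\QQ$-algebra $\ol P$ is a filtered colimit of smooth $\QQ$-algebras. The homomorphism factors through one of them, and a map from a smooth algebra lifts successively to each $P/\xi^m$.
\end{proof}

For instance, take a finite projective resolution of an affinoid algebra $K\langle T\rangle/\mathfrak a$ which starts with $K\langle T\rangle$. It is given by finitely many matrices satisfying finitely many equations, so it lifts to a complex of finite projective $\Bdr\langle T\rangle$-modules. The zeroth homology of the lift is a $\xi$-torsionfree lift of the algebra, smooth if the algebra is smooth. Thus, in Theorem \ref{main}, the ring $\cO(X)$ has a presentation of type (A) with $\dim\ol P\leq e$.

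\begin{construction}
Let $A$ be the $J$-adic completion of $P$, let $\Omega^\bullet_A=A\otimes_P\Omega_P^\bullet$, and let $D=A[J/\xi]\subset A[1/\xi]$. Define subcomplexes of $\Omega_A^\bullet[1/\xi]$ by
\[
F^n=\bigl(J^nA\to J^{n-1}\Omega^1_A\to J^{n-2}\Omega_A^2\to\cdots\bigr),\qquad C=\bigcup_{n\geq0}\xi^{-n}F^n.
\]
The union is increasing since $\xi\in J$, and $C^q=\xi^{-q}D\,\Omega^q_A$. Let $\wh C$ and $\wh D$ be the $\xi$-adic completions. Let $\ol F^n$ be the image of $F^n$ in $\Omega^\bullet_A/\xi$.
\end{construction}

\begin{lemma}\label{gr}
For $n\geq0$ the sequence
\[
0\rra\gr^{n-1}F\overset{\xi}{\rra}\gr^nF\rra\gr^n\ol F\rra0
\]
is exact. Hence $C/\xi C$ is the increasing union of the subcomplexes $\xi^{-n}\gr^nF$, with successive quotients $\xi^{-n}\gr^n\ol F$.
\end{lemma}
\begin{proof}
Exactness follows termwise from the equalities $\xi P\cap J^{r+1}=\xi J^r$ for $r\geq0$. These may be checked after completing at a maximal ideal $\fm\supset J$. Let $S'$ be the completion of $\ol P$ at $\fm$. By Cohen's structure theorem there is an isomorphism $\wh P_\fm\cong S'[[\xi]]$ which is the identity mod $\xi$. It carries $J$ to $(\ol I,\xi)$, so
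\begin{equation}\label{cohen}
J^r\wh P_\fm=\prod_{i\geq0}\ol I^{\,r-i}S'\,\xi^i,
\end{equation}
and the equalities are clear. The last assertion follows because $\xi C=\bigcup_n\xi^{-n}F^{n+1}$.
\end{proof}

\subsection{Computing prismatic cohomology}
We work in case (A), with $X=\Spa(R)$. By \cite[Theorems 1.2.1 (i), 1.2.7 (ii)]{Guo21a}, the filtered complexes $\ol F^\bullet$ and $F^\bullet$ compute the infinitesimal cohomology of $X/K$ and of $X/\Bdr$ with their infinitesimal filtrations. The ring $\wh D$ is the completion of $P[J/\xi]$, since both have the reductions $\colim_n\xi^{-n}(J^n/J^{n+m})$ mod $\xi^m$. So it is the prismatic envelope of \cite[Definition 2.2.5]{Guo21b}.

\begin{proposition}\label{model}
There is a natural isomorphism $R\Gamma_\Prism(X/\Bdr)\cong\wh C$ of $\mathbb E_\infty$-algebras, under which $a$ is the map $\Omega_A^\bullet\to\wh C$.
\end{proposition}
\begin{proof}
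A map between two presentations of $R$ is a quasi-isomorphism on $\Omega_A^\bullet$ and on every $\gr^n\ol F$, by the results just quoted. By Lemma \ref{gr} and completeness, it is a quasi-isomorphism on $\wh C$. We may therefore take $P=\Bdr\langle T_1,\dots,T_r\rangle$.

We use the double complex of Bhatt--de Jong \cite{BdJ11}. Let $P(l)$ be the completed $(l+1)$-fold tensor power of $P$. This is a cosimplicial presentation of $R$, so $\wh C\simeq\Tot\wh C(\bullet)$ and $\Omega_A^\bullet\simeq\Tot\Omega^\bullet_{A(\bullet)}$. Put $V=\bigoplus_i\QQ\,dT_i$. Then
\[
\wh C^q(\bullet)=\xi^{-q}\wh D(\bullet)\otimes_\QQ\wedge^q\bigl(V^{\oplus(\bullet+1)}\bigr),
\]
and similarly for $\Omega^q_{A(\bullet)}$. The cosimplicial vector space $V^{\oplus(\bullet+1)}$ is homotopy equivalent to zero, so these cosimplicial modules are acyclic for $q>0$. Projection to $q=0$ thus identifies $\Omega^\bullet_A\to\wh C$ with the map of \v{C}ech--Alexander complexes $A(\bullet)\to\wh D(\bullet)$. The target computes prismatic cohomology by \cite[Corollary 3.0.14]{Guo21b}, which has no hypothesis on $R$. The map is $a$ by its definition in \cite[Section 6]{Guo21b}.
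\end{proof}

\begin{remark}[Functorial models]\label{functorial}
As in \cite[Section 13]{BMS18}, consider the presentations $\Bdr\langle T_s:s\in\Sigma\rangle\to R$, for $\Sigma$ a sufficiently large finite set of power-bounded elements of $R$. The filtered colimits of $\Omega_A^\bullet$ and $\wh C$ over $\Sigma$ are $\xi$-torsionfree complexes $\mathbf I(X)$ and $\mathbf C(X)$, strictly functorial in $X$. Since $\Omega^q_A\subset\xi^qC^q$, the map $a$ factors as
\[
\mathbf I(X)\overset{\phi}{\rra}\eta_\xi\mathbf C(X)\overset{\psi}{\rra}\mathbf C(X).
\]
If $X$ is smooth, it has a presentation with $J=\xi P$. Then $\eta_\xi C=\Omega_A^\bullet$, so $\phi$ is a quasi-isomorphism.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The reduction of prismatic cohomology is $\wh C/\xi=C/\xi$. The filtration of Lemma \ref{gr} has the required graded pieces. It is functorial in the pair $(P,J)$, and it is multiplicative since $F^nF^{n'}\subset F^{n+n'}$.
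\end{proof}

The differential of $C/\xi$ is $R$-linear, and each $\gr^n\ol F$ is a complex of finite $R$-modules whose formation commutes with rational localization. So for a rational subset $U\subset X$ we have
\begin{equation}\label{localize}
(\mathbf C(X)/\xi)\otimes_R\cO(U)\simeq\mathbf C(U)/\xi .
\end{equation}

\section{Log resolutions over the period ring}\label{sec res}
In this section we keep Assumption \ref{setup}, and suppose that $\ol P$ is a domain of dimension $e$ and that $\ol I$ is a nonzero proper ideal. We construct a resolution over $A$, study logarithmic forms on it, and produce a trace map.

\subsection{Lifting a resolution}
\begin{proposition}\label{resolution}
There are an ideal $I\subset A$ with $JA=I+\xi A$, a regular closed subscheme $Y\subset\PP^N_A$ of codimension $N$, and divisors $E_1,\dots,E_r$ on $Y$ with the following properties.
\begin{enumerate}
\item[(a)] At each closed point of $Y$, the element $\xi$ and the local equations of the $E_i$ through that point are part of a regular system of parameters.
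\item[(b)] $I\cO_Y=\cO_Y(-H)$, where $H=\sum a_iE_i$ and all $a_i\geq1$.
\item[(c)] The map $\pi:Y\to\Spec A$ is an isomorphism over an open set $V$ whose complement has codimension at least two, and $\pi^{-1}(V)$ is dense.
\end{enumerate}
\end{proposition}
\begin{proof}
The ring $\ol P$ is an excellent regular $\QQ$-algebra. By principalization \cite{Tem18}, there is a projective birational map $\ol Y\to\Spec\ol P$, with $\ol Y$ regular and integral, such that $\ol I\cO_{\ol Y}=\cO(-\sum a_i\ol E_i)$ for a strict normal crossing divisor $\sum\ol E_i$ and integers $a_i\geq1$. Embed $\ol Y$ in some $\PP^N_{\ol P}$. It has codimension $N$, so there is a finite open cover of $\PP^N_{\ol P}$ on whose members $\ol Y$ is cut out by $N$ equations, and each $\ol E_i$ by one more. Choose generators $\ol h_1,\dots,\ol h_c$ of $\ol I$.

The subschemes, the cover, the equations, the $\ol h_i$, and the equality between $(\ol h_1,\dots,\ol h_c)\cO_{\ol Y}$ and the product of the $a_i$-th powers of the ideals of the $\ol E_i$ all descend to a finitely generated $\QQ$-subalgebra $\Lambda\subset\ol P$. Lift $\Lambda\to\ol P$ to $P$ by Lemma \ref{popescu}, and pull back. We get elements $h_i\in P$ and subschemes $E_{i,P}\subset Y_P\subset\PP^N_P$ which reduce to the given ones mod $\xi$ and satisfy the same equality of ideals.

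Every closed point of $Y_P$ lies on $\ol Y$, as $Y_P$ is proper over the $\xi$-complete ring $P$. At such a point, the $N$ equations of $Y_P$ and the equations of the $E_{i,P}$ through it reduce mod $\xi$ to part of a regular system of parameters of $\PP^N_{\ol P}$. Together with $\xi$, they are therefore part of one of $\PP^N_P$. So $Y_P$ is regular of codimension $N$ and satisfies (a) and (b). It is connected because $\ol Y$ is, hence integral. Over the discrete valuation ring $P_{(\xi)}$ it is proper and flat, with special fiber a reduced rational point, hence finite of degree one. Thus $Y_P\to\Spec P$ is birational, which gives (c) as $P$ is regular.

Finally let $Y$, $E_i$ be the base changes to $A$, and $I=(h_1,\dots,h_c)A$. The closed points of $Y$ lie over $V(J)$, where the completed local rings do not change. Property (c) is preserved by flat base change.
\end{proof}

\begin{lemma}\label{cover}
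There are affine opens $U_1,\dots,U_e$ covering $Y$, and elements $f_1,\dots,f_e\in I$, such that $f_i$ generates $I\cO_Y$ on $U_i$.
\end{lemma}
\begin{proof}
It suffices to cover $Z=\pi^{-1}(V(J))$, which contains all closed points of $Y$. As a space $Z$ is a proper closed subset of $\ol Y$, so $\dim Z\leq e-1$. A general $\QQ$-linear combination $f_1$ of generators of $I$ generates $I\cO_Y$ at the generic points of $Z$. The locus where it generates is quasi-projective over $A$, so it contains an affine open $U_1$ containing those points. Then $Z\setminus U_1$ has smaller dimension, and we repeat. If the process ends early, we list an open set several times.
\end{proof}

We fix these choices and put $E=\sum E_i$. We write $\Ce(-)$ for the \v{C}ech complex of this cover with strictly increasing indices. It lives in \v{C}ech degrees $0,\dots,e-1$.

\subsection{Logarithmic complexes}
Let $\Omega^\bullet_{\PP}$ be the de Rham complex of $\PP^N_A$ relative to $B$, that is, the exterior product of $\Omega_A^\bullet$ with the de Rham complex of $\PP^N_\QQ$. Let $\Omega_Y^\bullet$ be its quotient by the differential ideal generated by the ideal of $Y$. At a closed point $y$ the residue field is finite separable over $B/\xi$, so $d$ identifies $\fm_y/(\fm_y^2,\xi)$ with the fiber of $\Omega^1_{\PP}$. Hence $\Omega^1_Y$ is locally free of rank $e$, and the conormal sequence is exact on the left. If $\xi,x_1,\dots,x_e$ is a regular system of parameters of $Y$ at $y$, the $dx_i$ form a local basis. We always choose the $x_i$ so that $E$ is given by $x_1\cdots x_s=0$, and number the components accordingly.

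Define subcomplexes of $\Omega_Y^\bullet[1/\xi]$ by
\[
\cG_0=\Omega^\bullet_Y,\qquad \cG_m=\Omega_Y^\bullet(\log E)(-E-mH)\ \ (m\geq1),\qquad \cE=\sum_{m\geq0}\xi^{-m}\cG_m .
\]
We have $\Omega_Y^\bullet(-H)\subset\Omega_Y^\bullet(\log E)(-E)\subset\Omega_Y^\bullet$, and the $\cG_m$ decrease with $m$. For a section $\gamma$ of $\cG_m$, write $[\gamma]_m$ for the corresponding element of $\bigoplus_m\cG_m$.

\begin{lemma}\label{log}
\begin{enumerate}
\item[(i)] $R\Gamma(Y,\cG_m)=0$ for $m\geq1$.
\item[(ii)] The maps $[\gamma]_m\mapsto[\gamma]_{m-1}-\xi[\gamma]_m$ and $[\gamma]_m\mapsto\xi^{-m}\gamma$ give an exact sequence
\[
0\rra\bigoplus_{m\geq1}\cG_m\rra\bigoplus_{m\geq0}\cG_m\rra\cE\rra0 .
\]
\item[(iii)] Pullback of forms maps $\eta_\xi C$ into $\Gamma(Y,\cE)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is the usual residue argument; compare \cite[\S2]{EV92}. Let $G=\sum b_iE_i$ with all $b_i\geq1$. Locally, let $\iota$ be contraction with $x_i\partial/\partial x_i$. On
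\[
\Omega_Y^\bullet(\log E)(-G)\big/\Omega_Y^\bullet(\log E)(-G-E_i)
\]
the operator $d\iota+\iota d$ is multiplication by $b_i$, so this complex of sheaves is exact. Hence $\cG_m/\cG_{m+n}$ is exact for all $n$. Now $\cG^q_{m+n}=I^n\cG_m^q$ and $A$ is $I$-adically complete. The theorem on formal functions, applied to each term, gives
\[
R\Gamma(Y,\cG_m)=R\varprojlim_nR\Gamma(Y,\cG_m/\cG_{m+n})=0.
\]

(ii) The first map is injective, as one sees from the component of largest index. Locally $\cG^q_0/\cG^q_m$ is a sum of quotients of $\cO_Y$ by monomials in the $x_i$, so it is $\xi$-torsionfree. If $\sum_{m\leq n}\xi^{-m}\gamma_m=0$ with $n\geq1$, then $\gamma_n\in\xi\cG_0\cap\cG_n=\xi\cG_n$. We can then lower $n$ modulo the image of the first map, and conclude by induction.

(iii) Work in the local ring $\cO$ of a closed point, and put $g=\prod_{i\leq s}x_i^{a_i}$ and $z=g/\xi$. The ring $D$ maps to $\cO[z]\subset\cO[1/\xi]$. As $\xi,g$ is a regular sequence, $\cO[z]/\xi$ is the polynomial ring in $z$ over $\cO/(\xi,g)$. Let $\omega\in(\eta_\xi C)^q$, and write its pullback as $\sum_mz^m\alpha_m$ with $\alpha_m\in\Omega^q_Y$. Since $d\omega$ has coefficients in $\cO[z]$, reducing $\xi\,d\omega$ mod $\xi$ gives
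\[
\sum_m mz^{m-1}dg\wedge\alpha_m=0\quad\text{in }(\cO[z]/\xi)\otimes\Omega_Y^{q+1}.
\]
So for $m\geq1$ we have $dg\wedge\alpha_m\in(\xi,g)\Omega_Y^{q+1}$. This says that $\sum_{i\le s} a_i\,d\log x_i\wedge\alpha_m$ has no poles mod $\xi$. Thus $dx_i\wedge\alpha_m$ is divisible by $x_i$ mod $\xi$, for each $i\leq s$. In terms of the standard basis, the coefficient of each basis form not involving $dx_i$ is divisible by $x_i$ mod $\xi$. Hence
\[
\alpha_m\in\Omega_Y^q(\log E)(-E)+\xi\Omega_Y^q .
\]
It follows that $z^m\alpha_m\in\xi^{-m}\cG_m+\xi^{1-m}\cG_{m-1}$.
\end{proof}

\subsection{The trace}
Let $\cA$ be the abelian category of dg modules over $\Omega:=\Omega_A^\bullet$, with $\Omega$-linear chain maps as morphisms. We call the grading of such a module the \emph{form degree}. Regard
\[
M:=\Ce(\Omega_Y^\bullet)
\]
as a bounded complex of objects of $\cA$, indexed by the \v{C}ech degree.

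\begin{proposition}\label{trace}
The pullback $u:\Omega\to M$ has a left inverse $\tau$ in $D^b(\cA)$.
\end{proposition}
\begin{proof}
For $l\geq0$ let $\Omega\langle l\rangle\in\cA$ be the shift with $\Omega\langle l\rangle^q=\Omega_A^{q+l}$, and let $\cI_l\in\cA$ be the cone of its identity map. There are exact sequences in $\cA$
\begin{equation}\label{cone}
0\rra\Omega\langle l\rangle\rra\cI_l\rra\Omega\langle l+1\rangle\rra0 .
\end{equation}
A morphism $L\to\cI_l$ in $\cA$ is the same as a map of graded $\Omega$-modules $L\to\Omega\langle l\rangle$, with no condition on differentials. Since the wedge pairing into $\Omega^e_A$ is perfect, this is the same as an $A$-linear map $L^{e-l}\to\Omega_A^e$. Moreover $\cA$ is the category of graded modules over the ring $\Omega\oplus\Omega\,d$, so it has enough projectives and their terms are projective over $A$. Therefore, for $L\in D^b(\cA)$,
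\[
\Ext^i_\cA(L,\cI_l)=\Ext^i_A(L^{e-l},\Omega_A^e),
\]
where $L^{e-l}$ is the complex of $A$-modules in form degree $e-l$.

The conormal sequence of $Y\subset\PP^N_A$ gives $\pi^!\Omega_A^e\cong\Omega_Y^e$. So Grothendieck duality yields
\[
\Ext^i_\cA(M,\cI_l)=\Ext_A^i(R\Gamma(Y,\Omega_Y^{e-l}),\Omega_A^e)=\rH^i(Y,\Omega_Y^l).
\]
Let $M'$ be the cone of $u$. For $i\leq0$ the $A$-module $\Ext^i_\cA(M',\cI_l)$ injects into $\rH^i(Y,\Omega^l_Y)$, and it is supported outside $V$. As $\pi^{-1}(V)$ is dense, it vanishes. By \eqref{cone}, the map
\[
\Ext^{i-1}_\cA(M',\Omega\langle l+1\rangle)\rra\Ext_\cA^i(M',\Omega\langle l\rangle)
\]
is then surjective for $i\leq0$. Since $M'$ is bounded, $\Ext^i_\cA(M',-)$ vanishes on $\cA$ for $i\ll0$. We conclude that $\Hom(M',\Omega\langle1\rangle)=0$.

The $A$-linear map
\[
u^*:\Gamma(Y,\cO_Y)=\Hom(M,\cI_0)\rra\Hom(\Omega,\cI_0)=A
\]
is an isomorphism over $V$. So $u^*(1)$ is a unit outside codimension two, hence a unit. We may thus choose $\tau':M\to\cI_0$ such that $\tau'u$ is the inclusion $\Omega\to\cI_0$. The composite of $\tau'$ with $\cI_0\to\Omega\langle1\rangle$ factors through $M'$, so it is zero, and $\tau'$ lifts to $\tau:M\to\Omega$. Finally $\tau u$ is a morphism in $\cA$ and $\Omega\to\cI_0$ is injective, so $\tau u$ is the identity.
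\end{proof}

\section{Infinitesimal comparison}\label{sec inf}
In this section we bound the cone of $\Omega_A^\bullet\to C$. The first subsection keeps the hypotheses and notation of Section \ref{sec res}.

\subsection{Koszul model and the weight}
The ring $D$ is not flat over $A$, so we cannot simply tensor the trace with it. We use the following substitute.

\begin{construction}\label{koszul}
Let $z_1,\dots,z_e$ be commuting variables of degree $0$, and $\theta_1,\dots,\theta_e$ exterior variables of degree $-1$. For $L\in\cA$ put
\[
\cK(L)=\bigoplus_{q\geq0}\QQ[z,\theta]\otimes_\QQ\xi^{-q}L^q .
\]
Here $\xi^{-q}L^q$ is a copy of $L^q$, whose elements are written $\xi^{-q}x$. The differential is given by the Leibniz rule and
\[
d(\xi^{-q}x)=\xi^{-q-1}(\xi\,dx),\qquad dz_i=\xi^{-1}df_i,\qquad d\theta_i=f_i-\xi z_i,
\]
with $f_i$ as in Lemma \ref{cover}. A superscript $\geq n$ will denote the subcomplex in form degrees $q\geq n$. There are natural chain maps
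\[
L^{\geq0}\rra\cK(L)\overset{\epsilon}{\rra}L^{\geq0}[1/\xi],
\]
preserving form degree. The first is $x\mapsto\xi^{-q}(\xi^qx)$, and the second sends $z_i$ to $f_i/\xi$ and $\theta_i$ to $0$. For $L=\Omega$, the map $\epsilon$ takes values in $C$.

The functors $L\mapsto L^{\geq n}$ and $L\mapsto\cK(L)^{\geq n}$ from $\cA$ to complexes of $B$-modules are exact. By taking total complexes, they and the above transformations pass to $D^b(\cA)\to D(B)$. In particular $\tau$ acts compatibly on all of them. We also write $d$ for total differentials.
\end{construction}

Let $\Tel$ be the cone of the map $\bigoplus_{m\geq1}\Ce(\cG_m)\to\bigoplus_{m\geq0}\Ce(\cG_m)$ given by Lemma \ref{log} (ii). For $\gamma\in\Ce(\cG_m)$ of total degree $t$, it has an element $[\gamma]_m$ of degree $t$ and, if $m\geq1$, an element $\langle\gamma\rangle_m$ of degree $t-1$, with
\[
d[\gamma]_m=[d\gamma]_m,\qquad d\langle\gamma\rangle_m=[\gamma]_{m-1}-\xi[\gamma]_m-\langle d\gamma\rangle_m .
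\]
Both are given the form degree of $\gamma$. By Lemma \ref{log} (ii), the augmentation $\Tel^{\geq n}\to\Ce(\cE)^{\geq n}$ is a surjective quasi-isomorphism for every $n$. By Lemma \ref{log} (i), the inclusion $[-]_0:M\to\Tel$ is a quasi-isomorphism of total complexes.

The terms of $M$ are $\xi$-torsionfree, so $\cK(M)\subset\cK(M)[1/\xi]$. The next statement is the main estimate.

\begin{proposition}\label{weight}
There is a $B$-linear chain map $s:\Tel\to\cK(M)[1/\xi]$ such that:
\begin{enumerate}
\item[(i)] $s$ does not lower the form degree, $s[\gamma]_0=\gamma$, and $\epsilon s$ is the augmentation $\Tel\to\Ce(\cE)\subset M[1/\xi]$;
\item[(ii)] $s$ maps elements of total degree $t$ into $\xi^{t-e+1}\cK(M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Allowing poles along $E$ embeds $\cK(M)[1/\xi]$ in the \v{C}ech complex of the sheaf of dg algebras $\Omega_Y^\bullet(*E)[1/\xi][z,\theta]$. This \v{C}ech complex is an associative dg algebra under the cup product, and $\epsilon$ extends to it as a map of dg algebras. Consider the $0$-cochain
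\[
\sigma=(\theta_i/f_i\text{ on }U_i)_{i},\qquad\text{and put}\qquad w=1-d\sigma .
\]
Then $\sigma$ has degree $-1$, and $w$ is closed of degree $0$. We have $\epsilon(\sigma)=0$ and $\epsilon(w)=1$. Define
\[
s[\gamma]_m=\xi^{-m}w^m\gamma,\qquad s\langle\gamma\rangle_m=\xi^{1-m}\sigma w^{m-1}\gamma .
\]
This is a chain map, because $d(w^m\gamma)=w^md\gamma$ and
\[
d(\sigma w^{m-1}\gamma)=w^{m-1}\gamma-w^m\gamma-\sigma w^{m-1}d\gamma .
\]
Property (i) is clear. It remains to see that the values of $s$ have no poles along $E$ and satisfy (ii).

Write $w=w'+w''$ according to \v{C}ech degrees $0$ and $1$. Explicitly,
\[
w'_i=\frac{\xi}{f_i}\Bigl(z_i-\theta_i\,\frac{d\log f_i}{\xi}\Bigr),\qquad w''_{ii'}=\pm\Bigl(\frac{\theta_{i'}}{f_{i'}}-\frac{\theta_i}{f_i}\Bigr).
\]
Let $\cL=\Omega_Y^\bullet(\log E)(H)$. Since $f_i$ is an equation of $H$ on $U_i$, we get
\[
\sigma\in\cK(\Ce^0(\cL)),\qquad w'\in\xi\,\cK(\Ce^0(\cL)),\qquad w''\in\cK(\Ce^1(\cL)).
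\]
Also $\cL\wedge\cG_m\subset\cG_{m-1}$ for all $m\geq1$.

Let $\gamma\in\Ce^c(\cG_m^q)$, so that $\gamma\in\xi^q\cK(\Ce^c(\cG_m))$. Expand the power of $w$ in $s[\gamma]_m$ or $s\langle\gamma\rangle_m$, and consider a term with exactly $n$ factors $w''$. In either case $\gamma$ is multiplied by $m$ factors with coefficients in $\cL$, so the term has no poles. Counting the factors $w'$, we see that it lies in $\xi^{q-n}\cK(\Ce^{c+n}(\Omega_Y^\bullet))$. It vanishes unless $c+n\leq e-1$, and in that case
\[
q-n\geq(q+c)-e+1 .
\]
The degrees of $[\gamma]_m$ and $\langle\gamma\rangle_m$ are at most $q+c$, so (ii) follows.
\end{proof}

\subsection{The torsion bound}
\begin{theorem}\label{key}
In Assumption \ref{setup}, suppose that $\dim\ol P\leq e$, where $e\geq1$.
\begin{enumerate}
\item[(i)] The inclusion $\Omega_A^\bullet\to\eta_\xi C$ has a left inverse in $D(B)$.
\item[(ii)] For every closed $\omega\in D\,\Omega^j_A$ there is a closed $\omega_0\in\Omega_A^j$ with
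\[
\xi^{e-1}(\omega-\omega_0)\in d(D\,\Omega_A^{j-1}).
\]
\item[(iii)] The complex $C/\Omega_A^\bullet$ is killed by $\xi^e$, and $C\to\wh C$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
Idempotents of $\ol P$ lift to $P$, so we may assume that $\ol P$ is a domain. If $\ol I$ is zero or the unit ideal, then $D=A$, and (i) and (ii) are trivial. Otherwise we may lower $e$ to $\dim\ol P$ and use the preceding constructions.

(i) Lemma \ref{log} (iii) gives the first map in the sequence
\[
\eta_\xi C\rra\Ce(\cE)\overset{\sim}{\longleftarrow}M\overset{\tau}{\rra}\Omega_A^\bullet .
\]
Its restriction to $\Omega_A^\bullet$ is $\tau u$, which is the identity.

(ii) We may assume $j\leq e$. The pullback of $\omega$ is a cocycle of degree $j$ in $\Ce(\cE)^{\geq j}$. Lift it to a cocycle $\widetilde\omega\in\Tel^{\geq j}$. As $M\to\Tel$ is a quasi-isomorphism, we can write
\[
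\widetilde\omega=[\alpha]_0+d\beta,
\]
with $\alpha$ a cocycle of $M$ and $\beta\in\Tel$ of degree $j-1$. Apply $\xi^{e-j}s$. By Proposition \ref{weight}, the element $x=\xi^{e-j}s(\widetilde\omega)$ is a cocycle of $\cK(M)^{\geq j}$, and $\xi^{e-j}s(\beta)$ lies in $\cK(M)$. Hence
\begin{equation}\label{classes}
[x]=\xi^{e-j}[\alpha]\quad\text{in }\rH^j(\cK(M)).
\end{equation}
Now consider the commutative diagram
\[
\xymatrix{
\rH^j(M^{\geq j}[1/\xi])\ar[d]_\tau&\rH^j(\cK(M)^{\geq j})\ar[l]_-\epsilon\ar[r]\ar[d]^{\epsilon\tau}&\rH^j(\cK(M))\ar[d]^{\epsilon\tau}&\rH^j(M)\ar[l]\ar[d]^\tau\\
\rH^j(\Omega^{\geq j}_A[1/\xi])&\rH^j(C^{\geq j})\ar[l]\ar[r]&\rH^j(C)&\rH^j(\Omega_A^\bullet).\ar[l]}
\]
The lower left horizontal map is an inclusion of modules of closed $j$-forms. Since $\epsilon(x)=u(\xi^{e-j}\omega)$ and $\tau u$ is the identity, the left square shows that $x$ maps to the form $\xi^{e-j}\omega$ in $\rH^j(C^{\geq j})$. Let $\omega_0\in\Omega^j_A$ represent $\tau[\alpha]$. Then \eqref{classes} and the other two squares give
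\[
\xi^{e-j}(\omega-\omega_0)\in dC^{j-1}=\xi^{1-j}d(D\,\Omega_A^{j-1}).
\]
Multiplying by $\xi^{j-1}$ proves (ii).

(iii) A cocycle of $C/\Omega_A^\bullet$ in degree $j\leq e$ is represented by $\xi^{-j}\omega$, with $\omega\in D\,\Omega_A^j$ and $d\omega\in\Omega_A^{j+1}$. The form $d\omega$ is exact in $\eta_\xi C$, so by (i) it equals $d\omega_1$ for some $\omega_1\in\Omega_A^j$. Applying (ii) to $\omega-\omega_1$ gives $\xi^{e-1}(\omega-\omega_1-\omega_0)=d\zeta$ with $\zeta\in D\,\Omega_A^{j-1}$. Therefore
\[
\xi^e\cdot\xi^{-j}\omega=\xi^{e-j}(\omega_0+\omega_1)+d(\xi^{1-j}\zeta)\in\Omega_A^j+dC^{j-1}.
\]
This is the first claim. Both $\Omega^\bullet_A$ and $C/\Omega_A^\bullet$ are now derived $\xi$-complete, hence so is $C$. As $C$ is termwise torsionfree, its derived completion is $\wh C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
The natural factorization is that of Remark \ref{functorial}. Choose a presentation with $\dim\ol P\leq e$. By Proposition \ref{model} and Theorem \ref{key} (iii), the complex $C$ computes prismatic cohomology and the cone of $a$ is killed by $\xi^e$. Theorem \ref{key} (i) gives the splitting. Then $\rH^j(Q)$ is the cokernel of $\rH^j(\Omega_A^\bullet)\to\rH^j(\eta_\xi C)$. It is killed by $\xi^{e-1}$, since the primitive in Theorem \ref{key} (ii) belongs to $\eta_\xi C$.
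\end{proof}

\subsection{The infinitesimal filtration}
\begin{proof}[Proof of Theorem \ref{main poincare}]
Use case (B) with $J=(I,\xi)$. Then $A=\wh S[[\xi]]$, and $D\,\Omega_A^q$ consists of the Laurent series $\sum_n\alpha_n\xi^{-n}$ with $\alpha_n\in I^n\wh\Omega^q$. Let $\omega\in I^m\wh\Omega^j$ be closed. Theorem \ref{key} (ii) gives
\[
\xi^{e-1}(\xi^{-m}\omega-\omega_0)=d\Bigl(\sum_n\alpha_n\xi^{-n}\Bigr).
\]
Compare the coefficients of $\xi^{e-1-m}$. Since $m\geq1$, the form $\omega_0$ does not contribute, and we get $\omega=d\alpha_{m-e+1}$.
\end{proof}

\begin{corollary}\label{filtration}
Let $Z$ be a scheme of finite type over a field of characteristic zero, or a quasi-compact quasi-separated rigid space over a $p$-adic field. Let $\Fil^\bullet$ be the infinitesimal filtration, and let $e\geq1$. The map
\[
\rH^j(Z,\Fil^{n+N})\rra\rH^j(Z,\Fil^n)
\]
is zero for all $j$ and all $n\geq1$ in each of the following cases:
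\begin{enumerate}
\item[(i)] $Z$ is closed in a smooth affine scheme, or smooth affinoid, of dimension at most $e$, and $N=e$;
\item[(ii)] $Z$ has embedding dimension at most $e$ at all closed, or classical, points, and $N=e(\dim Z+1)$.
\end{enumerate}
\end{corollary}
Replacing $N$ by $N+1$ covers $n=0$ as well. When $Z$ is l.c.i., $\Fil^\bullet$ is the Hodge filtration of the Hodge-completed derived de Rham complex (\cite[Theorem 1.2.1 (ii)]{Guo21a}; see \cite{Bha12} for schemes). So this answers \cite[Question 1.1.7]{Guo21b}.

\begin{proof}
(i) A cocycle of $\Fil^{n+e}$ in degree $j\leq e$ is a closed form in $I^m\wh\Omega^j$ with $m=n+e-j\geq1$. It has a primitive in $I^{n-j+1}\wh\Omega^{j-1}$, which is a term of $\Fil^n$.

(ii) The open sets as in (i) form a basis of $Z$. Indeed, suppose that $Z$ is closed in an affine space or polydisc of dimension $r\geq e$. The Jacobian minors of size $r-e$ of its equations generate the unit ideal on $Z$. So $Z$ is covered by the loci $\{h\neq0\}$, or $\{|h|\geq\varepsilon\}$ for a small $\varepsilon$, as $h$ runs through these minors. On each such locus, the corresponding $r-e$ equations define a smooth space of dimension $e$ containing $Z$.

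By (i), the map $\Fil^{n+e}\to\Fil^n$ is therefore zero on cohomology sheaves. The space $Z$ has cohomological dimension at most $\dim Z$ \cite[Tag 0A3G]{Sta}. By the hypercohomology spectral sequence, a composite of $\dim Z+1$ such maps is zero on hypercohomology.
\end{proof}

\section{Pro-\'etale comparison}\label{sec proet}
In this section we deduce Theorem \ref{main} (i) from part (ii) by descent, and then pass to general rigid spaces.

\subsection{Affinoid case}
We use the following known results for an affinoid $X=\Spa(R)$.
\begin{itemize}
\item The map $b$ is natural in $X$ and is $R$-linear mod $\xi$. It is an isomorphism if $X$ is smooth \cite[Section 7.2]{Guo21b}.
\item There is an \'eh hypercovering $X_\bullet\to X$ by smooth affinoids. The pro-\'etale cohomology of $\wh\cO$, hence that of $\BB$, satisfies descent for it \cite{Guo19}. So does $R\Gamma_{\inf}(-/\Bdr)$ \cite[Theorem 1.2.7 (iv)]{Guo21a}.
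\item The $R$-modules $\rH^j_\pe(X,\wh\cO)$ are finite, and vanish for $j>\dim X$ \cite{Guo19}. By completeness, $\rH^j_\pe(X,\BB)=0$ for $j>\dim X$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Fix $j\geq 0$, and use the models of Remark \ref{functorial}. Multiplication by $\xi^j$ is a natural chain map $v$ from the canonical truncation of $\mathbf C$ in degrees $\leq j$ to $\eta_\xi\mathbf C$. This truncation does not change $\rH^j$ of $\mathbf C(X)$ or of $\Tot\mathbf C(X_\bullet)$. We get a commutative diagram
\[
\xymatrix{
\rH^j(\mathbf C(X))\ar[r]^-v\ar[d]_b&\rH^j(\eta_\xi\mathbf C(X))\ar[r]^-\psi\ar[d]^\rho&\rH^j(\mathbf C(X))\ar[d]^b\\
\rH^j(\Tot\mathbf C(X_\bullet))\ar[r]^-v&\rH^j(\Tot\eta_\xi\mathbf C(X_\bullet))\ar[r]^-\psi&\rH^j(\Tot\mathbf C(X_\bullet)),}
\]
with $\psi v=\xi^j$ in both rows. Here the smooth comparison and descent identify the outer vertical maps with $b$. From the definition of $\eta_\xi$, the upper map $v$ is surjective and its kernel is killed by $\xi$.

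The map $\phi$ is a quasi-isomorphism for each $X_i$, so $\rho\phi$ is an isomorphism by descent for infinitesimal cohomology. Hence $\rho$ is surjective, and its kernel is isomorphic to $\rH^j(Q)$, which is killed by $\xi^{e-1}$.

If $b(x)=0$, then $v(x)\in\ker\rho$. So $v(\xi^{e-1}x)=0$, and $\xi^ex=0$. Given $y\in\rH^j_\pe(X,\BB)$, choose $x$ with $\rho v(x)=v(y)$. Then $v(y-b(x))=0$, so $\xi^j(y-b(x))=0$. Thus $b$ is bijective modulo torsion, and its cokernel is killed by $\xi^j$. The cokernel is zero for $j>\dim X$.

It remains to show that $b$ is not an isomorphism when $X$ has a singular classical point. If it were, the cohomology groups of $\mathbf C(X)/\xi$ would be finite $R$-modules. By \eqref{localize}, this property passes to rational subsets. Let $c$ be the embedding dimension at the singular point. After shrinking $X$ as in the proof of Corollary \ref{filtration}, we have a presentation with $\ol P$ a domain of dimension $c$. Let $\fm\subset P$ be the maximal ideal of the point. Then $J\subset\fm^2+\xi P$, and $\ol I\neq0$.

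It follows that $dJ\subset\fm\Omega_P^1$, and hence $dC^{c-1}\subset\fm C^c$. So $\rH^c(C/\xi)$ surjects onto $C^c/\fm C^c\cong D/\fm D$. By \eqref{cohen},
\[
D/\fm D\cong\bigoplus_{n\geq0}\ol I^{\,n}/\fm\ol I^{\,n}.
\]
Every summand is nonzero by Nakayama's lemma. So $\rH^c(C/\xi)$ is not finite over $R$, a contradiction.
\end{proof}

\subsection{Globalization}
By \eqref{localize}, Tate's acyclicity theorem and completeness, $U\mapsto\mathbf C(U)$ satisfies descent for finite rational coverings of affinoids. For a general rigid space $X$, prismatic cohomology is the hypercohomology of the associated complex of sheaves. The maps $a$ and $b$ come from maps of sheaves.

\begin{proof}[Proof of Corollary \ref{main global}]
As in the proof of Corollary \ref{filtration}, $X$ has a basis of affinoids to which Theorem \ref{main} applies with the given $e$. So the cohomology sheaves of the cone of $a$ are killed by $\xi^e$, and those of the cone of $b$ by $\xi^{e+n}$. As $X$ has cohomological dimension at most $n$, the first claim follows.

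If $X$ is proper, $\rH^j_{\inf}(X/\Bdr)$ is finite free \cite[Theorem 1.2.7 (vi)]{Guo21a}. It therefore injects into $\rH^j_\Prism(X/\Bdr)$, with cokernel killed by $\xi^{e(n+1)}$. The torsion submodule of $\rH^j_\Prism(X/\Bdr)$ injects into this cokernel. The torsionfree quotient embeds in $\xi^{-e(n+1)}\rH^j_{\inf}(X/\Bdr)$, so it is finite free and splits off.
\end{proof}

\section{Galois invariant}\label{sec galois}
In this section $X=X_{0,K}$ is as in Theorem \ref{main} (iv). Choose a surjection $k\langle T_1,\dots,T_r\rangle\to\cO(X_0)$, and let $F_0^\bullet$ be the completed de Rham complex of this embedding with its infinitesimal filtration. Take the presentation $P=\Bdr\langle T_1,\dots,T_r\rangle$, on which $G_k$ acts. We have
\[
C/\xi^mC=\colim_n\ \xi^{-n}(F^n/F^{n+m}).
\]
The terms of $F^n/F^{n+m}$ are finite $P/J^m$-modules, hence $k$-Banach spaces with continuous $G_k$-action. Taking the colimit of the associated condensed groups, and then the derived limit over $m$, defines $\ul{R\Gamma}_\Prism(X/\Bdr)$. Its value on a point is $\wh C$. An exact complex of Banach spaces is exact as a complex of condensed groups. So Lemma \ref{gr} holds in the condensed sense, and the definition does not depend on the embedding.

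\begin{proof}[Proof of Theorem \ref{main} (iv)]
The inclusions $F_0^n\subset F^n$ induce equivariant maps
\[
\gr^nF_0\,\wh\otimes_kK(-n)\rra\xi^{-n}\gr^nF,
\]
which split the filtration of Lemma \ref{gr}. Thus
\[
\xi^mC/\xi^{m+1}C\cong\bigoplus_{n\geq0}\gr^nF_0\,\wh\otimes_kK(m-n).
\]
By Tate's theorem \cite{Tat67}, $R\Gamma(G_k,K(i))=0$ for $i\neq0$, and $R\Gamma(G_k,\Bdr)\cong R\Gamma(G_k,K)$ has finite-dimensional total cohomology. Completed tensor product with a $k$-Banach space $W$ is exact and commutes with continuous cochains, so $R\Gamma(G_k,W\wh\otimes_kK(i))=R\Gamma(G_k,K(i))\otimes_kW$. As $G_k$ is profinite, its cohomology commutes with the direct sum above. Only the summand $n=m$ contributes.

Since $F_0^m\subset\xi^mC$, the $\Bdr$-module structure gives maps
\[
R\Gamma(G_k,\Bdr)\otimes_kF_0^0/F_0^m\rra R\Gamma(G_k,C/\xi^mC).
\]
We have just seen that they are isomorphisms on graded pieces, so they are isomorphisms. The limit over $m$ is the required formula.
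\end{proof}

\section{Optimality of the exponent}\label{sec sharp}
In this section we prove Theorem \ref{main sharp}. We start from a classical polynomial for which the Brian\c{c}on--Skoda exponent is attained. Let $S=K[[x_1,\dots,x_e]]$, and put
\[
\delta=3e-1,\qquad t=x_1\cdots x_e,\qquad f=x_1^\delta+\dots+x_e^\delta+t^3 .
\]
Let $\Omega_S^\bullet$ be the complex of formal differential forms, and $dx=dx_1\wedge\dots\wedge dx_e$.

\begin{lemma}\label{example}
For suitable integers $r\geq 2$ and $N\geq1$, the ideal $I=(f,x_2^N,\dots,x_e^N)$ satisfies
\[
f^{r+e-2}dx\notin d(I^r\Omega_S^{e-1}).
\]
\end{lemma}
\begin{proof}
Define the order of a form by giving $x_i$ and $dx_i$ degree one. Let $\nu=e(\delta-1)$, which is the order of $t^{\delta-2}dx$. Let $V^q$ be the finite-dimensional quotient of $\Omega^q_S$ by the forms of order greater than $\nu-(e-q)\delta$. For $c\in\QQ$, the operator
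\[
L_c(\alpha)=df\wedge\alpha+cf\,d\alpha
\]
raises the order by at least $\delta$, so it induces maps $V^q\to V^{q+1}$. From $d(f^r\alpha)=rf^{r-1}L_{1/r}(\alpha)$ and $d^2=0$ we get $L_{1/r}L_{1/(r+1)}=0$.

Filter the complex $(V^\bullet,L_0)$ by order. Its associated graded is a sum of homogeneous strands of the Koszul complex of $x_1^{\delta-1},\dots,x_e^{\delta-1}$, which is exact in degrees less than $e$. So $(V^\bullet,L_0)$ is exact at $V^{e-1}$, and the socle element $t^{\delta-2}dx$ is nonzero in its top cohomology. Since
\[
f-\frac1\delta\sum_ix_i\frac{\partial f}{\partial x_i}=-\frac{t^3}{\delta}\qquad\text{and}\qquad 3(e-1)=\delta-2,
\]
the vector $f^{e-1}dx\in V^e$ does not lie in $L_0V^{e-1}$.

Let $\lambda=\dim L_0V^{e-1}$, so that $\dim L_0V^{e-2}=\dim V^{e-1}-\lambda$. By semicontinuity of rank, all large $r$ satisfy
\[
\dim L_{1/(r+1)}V^{e-2}\geq\dim V^{e-1}-\lambda,\qquad\dim\bigl(L_{1/r}V^{e-1}+Kf^{e-1}dx\bigr)\geq\lambda+1 .
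\]
The first inequality and $L_{1/r}L_{1/(r+1)}=0$ give $\dim L_{1/r}V^{e-1}\leq\lambda$. Hence $f^{e-1}dx\notin L_{1/r}V^{e-1}$. Fix such an $r$, and take $N>\nu+\delta(r-1)$.

An element of $I^r\Omega_S^{e-1}$ has the form $f^r\alpha+\alpha'$ with $\alpha'$ of order at least $N$. If its differential were $f^{r+e-2}dx$, we would have
\[
f^{r-1}\bigl(f^{e-1}dx-rL_{1/r}(\alpha)\bigr)=d\alpha' .
\]
The form in parentheses would then have order at least $N-\delta(r-1)>\nu$, so it would vanish in $V^e$. This contradicts the choice of $r$.
\end{proof}

The ideal $I$ is primary to the maximal ideal, so the lemma also shows that the exponents in Theorem \ref{main poincare} and Corollary \ref{filtration} (i) cannot be improved.

\begin{proof}[Proof of Theorem \ref{main sharp}]
The ring $R=S/I$ is an artinian complete intersection. Let $X=\Spa(R)$, with the presentation $P=\Bdr\langle x_1,\dots,x_e\rangle$. Then $A=\Bdr[[x_1,\dots,x_e]]$, so $\rH^e_{\inf}(X/\Bdr)=0$ by the formal Poincar\'e lemma. Also $\rH^e_\pe(X,\BB)=0$ as $\dim X=0$.

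Choose a coefficient field of $\Bdr$; it need not be continuous. This identifies $A$ with $S[[\xi]]$, and $D$ with the ring of Laurent series $\sum_nh_n\xi^{-n}$ with $h_n\in I^n$. The differential acts coefficientwise. By Theorem \ref{key} (iii), $\rH^e_\Prism(X/\Bdr)=\rH^e(C)$. Consider the cocycle
\[
\omega=\xi^{-e}(f/\xi)^{r+e-2}dx\in C^e,\qquad\text{for which}\qquad\xi^{e-1}\omega=\xi^{-(r+e-1)}f^{r+e-2}dx .
\]
For an element of $C^{e-1}=\xi^{1-e}D\,\Omega_A^{e-1}$, the coefficient of $\xi^{-(r+e-1)}$ lies in $I^r\Omega_S^{e-1}$. By Lemma \ref{example}, $\xi^{e-1}\omega$ is therefore not a coboundary. Finally $\rH^e(Q)=\rH^e(\eta_\xi C)\cong\rH^e(C)/\rH^e(C)[\xi]$, which is not killed by $\xi^{e-2}$ when $e\geq2$.
\end{proof}

\end{document}
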